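# Macroscopic phase separation in ultra-rapidly rotating two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of an immiscible binary condensate rotating in a harmonic-plus-quartic trap are studied rigorously at strong coupling. The intraspecies couplings are equal, and the rotation rate ranges from the trap frequency to any fixed multiple of the frequency $\Omega_c$ at which a central hole opens. We prove that the components segregate if and only if the width of a domain wall is negligible compared with the vortex spacing. Whenever they segregate, the limiting interface minimizes the non-rotating wall energy, even when the vortex energy is much larger. Thin vortex sheets filling the cloud are therefore excluded. For equal populations above $\Omega_c$, the two domains are half-annuli. The proof also applies to a flat container, where it answers a question of Aftalion and Sandier.

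## I. INTRODUCTION

A rotating Bose-Einstein condensate carries its angular momentum in quantized vortices. A quartic term in the trap allows rotation above the harmonic frequency. The cloud then passes from a vortex lattice (VL) to a lattice with a hole (VLH), and finally to a giant vortex [1,2]. With two components, the interspecies repulsion also affects the structure. Miscible mixtures form interlaced lattices [3]. Simulations of immiscible mixtures show either two large domains or many alternating layers, called vortex sheets [4–6].

Hsueh, Horng, Gou, and Wu [7] simulated binary condensates in the harmonic-plus-quartic trap and estimated the hole frequency $\Omega_c$ from the one-component formula. In their asymmetrically separated phase, they found sheets in one example below $\Omega_c$ and two opposite domains in one example above it. Which structure is the ground state at strong coupling was not determined.

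Without rotation, the interface minimizes a weighted perimeter [8,9]. With rotation, Kasamatsu and Tsubota [5] estimated a sheet spacing by balancing wall tension against flow energy, and predicted sheets when this spacing is smaller than the cloud. The closest rigorous work is that of Aftalion and Sandier [10], on weakly segregated mixtures in a flat container. Write $B$ for the scaled rotation rate and $\xi$ for the wall width. They proved that the interface is minimal when

$$B\ln\frac1{B\xi^2}\ll\frac1\xi ,$$

that is, when the wall energy dominates the vortex energy. For faster rotation they obtained the leading energy and left the interface open, expecting it to lengthen toward a sheet pattern. Rotation at a rate comparable to $\Omega_c$ lies beyond the displayed condition.

Here we prove minimality for all $B\ll\xi^{-2}$, and show that this range is optimal. An expansion of the vortex energy would have to be extremely accurate to detect the wall. We avoid it by comparing the mixture with a system whose two populations are free to change. Walls are removed and inserted by local operations, in the spirit of the Peierls argument, so that the unknown vortex energy cancels.

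Section II gives the model and a gluing lemma. Section III contains the critical frequency, the main theorem, and its proof. Section IV summarizes the results.

## II. METHODOLOGY

In oscillator units, the Gross-Pitaevskii energy of Ref. [7] is

$$E=\int\sum_j\bar\psi_j\Big(-\frac{\nabla^2}2+\frac{r^2}2+\frac{\lambda r^4}4-\Omega L_z\Big)\psi_j+\frac12\sum_{j,k}g_{jk}|\psi_j|^2|\psi_k|^2 .$$

We take $g_{11}=g_{22}=g$ and $g_{12}=\alpha g$ with $\alpha>1$. The populations $\int|\psi_j|^2=\nu_j>0$ are fixed, with $\nu_1+\nu_2=2$. Set $R=(g/\lambda)^{1/6}$, $u(x)=R\,\psi(Rx)\in\mathbb C^2$, and

$$\varepsilon=g^{-1/2},\quad \xi=(g_{12}-g)^{-1/2},\quad B=\Omega R^2,\quad s=\frac{\Omega^2-1}{(\lambda^2g)^{1/3}},\quad \kappa=B\xi^2 .$$

The number $\kappa$ measures the squared ratio of wall width to vortex spacing. Up to a constant, $R^2E$ equals

$$\mathcal E(u)=\int\frac12|\nabla_Au|^2+\frac1{\varepsilon^2}\Big[\frac{(|x|^2-s)^2}4|u|^2+\frac12|u|^4\Big]+\frac{|u_1u_2|^2}{\xi^2},$$

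where $\nabla_A=\nabla-iA$ and $A=Bx^\perp$. Throughout, $\lambda$ is fixed and

$$g\to\infty,\qquad \Omega\ge1,\qquad s\to s_0\in[0,\infty),\qquad \alpha\to\alpha_0\in[1,\infty). \tag{1}$$

Thus $B\to\infty$, $B\le C/\varepsilon$, and $\varepsilon\le C\xi$.

Let $\sqrt\rho$ be the positive one-component minimizer of $\mathcal E$ with $A=0$ and mass 2. The maximum principle gives $\rho\le C$. If $u=\sqrt\rho\,v$ has total mass 2, the Lassoued-Mironescu identity [11,9] states that $\mathcal E(u)$ equals a constant plus $F(v)=\int e(v)$, where

$$e(v)=\frac\rho2|\nabla_Av|^2+\frac{\rho^2}{2\varepsilon^2}(|v|^2-1)^2+\frac{\rho^2}{\xi^2}|v_1v_2|^2 .$$

We write $F(v;X)=\int_Xe(v)$. The minima of $F$ and $\mathcal E$ when *only the total mass* is fixed are denoted by $F_*$ and $\mathcal E_*$.

Three operations will be used. The first is multiplication by a constant, which corrects the total mass. Expanding the square and using Cauchy-Schwarz gives, for $|\tau|\le1/2$,

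$$F(\sqrt{1+\tau}\,v)\le F(v)+C\Big(|\tau|F(v)+\frac{|\tau|}\varepsilon\sqrt{F(v)}+\frac{\tau^2}{\varepsilon^2}\Big). \tag{2}$$

The second is the spin rotation

$$\mathcal R_\vartheta v=(v_1\cos\vartheta+v_2\sin\vartheta,\;-v_1\sin\vartheta+v_2\cos\vartheta).$$

It preserves $|v|$, and $\mathcal R_{\pi/2}$ exchanges the components without changing $e$.

The third joins a given field to a reference state consisting mostly of component 1. Its cost is measured by

$$e_1(w)=|\nabla_Aw|^2+\varepsilon^{-2}(|w|^2-1)^2+\xi^{-2}|w_2|^2 .$$

The construction is a gauge-covariant, anisotropic form of the averaged projection of Hardt, Kinderlehrer, and Lin [12].

**Lemma 1.** *Let $w$ be bounded and locally $H^1$, let $\zeta$ be Lipschitz with values in $[0,1]$, and let $0<\theta\le1/2$. There is a random, locally $H^1$ field $\hat w$ that equals $w$ where $\zeta=1$ and has modulus $\zeta|w|+1-\zeta$. Its mean energy density satisfies*

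$$\langle e_1(\hat w)\rangle\le C\ln\frac1\theta\,\Big[1_{\{\zeta>0\}}e_1(w)+|\nabla\zeta|^2+B+\frac{\theta^2}{\xi^2}\Big], \tag{3}$$

*where $C$ depends only on $\sup|w|$.*

*Proof.* Let $\varphi(y)=\cos(\pi y_1/2)\cos(\pi y_2/2)$ on $[-1,1]^2$, and zero elsewhere. Divide the lattice $B^{-1/2}\mathbb Z^2$ into its four parity classes, and put

$$\chi_k(x)=\sum_{z\in\text{class }k}\varphi\big(\sqrt B(x-z)\big)e^{iA(z)\cdot x},\qquad k=1,\dots,4 .$$

Terms in the same class do not overlap. Hence $|\chi|=1$ and $|\nabla_A\chi|\le C\sqrt B$.

Choose $c_1,c_2$ independently and uniformly in the unit ball of $\mathbb C^4$, and set $a=(c_1\cdot\chi,\ \theta\,c_2\cdot\chi)$. At each point, the numbers $c_j\cdot\chi$ are independent and have a fixed bounded probability density on the unit disk. For any $p\in\mathbb C^2$, rearrangement in each variable gives

$$\langle|p+a|^{-2}\rangle\le C\int_{|z_1|,|z_2|\le1}\frac{d^2z_1\,d^2z_2}{|z_1|^2+\theta^2|z_2|^2}\le C\ln\frac1\theta .$$

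Define

$$y=\zeta w+(1-\zeta)a,\qquad m=\zeta|w|+1-\zeta,\qquad \hat w=m\,y/|y| .$$

If $\zeta|w|\ge3(1-\zeta)$, then $m\le3|y|$. Otherwise $m\le4(1-\zeta)$, and the preceding bound applies. In both cases $\langle m^2/|y|^2\rangle\le C\ln(1/\theta)$. Moreover,

$$|\nabla_A\hat w|\le|\nabla m|+\frac m{|y|}|\nabla_Ay|,\qquad |\hat w_2|\le\frac m{|y|}(\zeta|w_2|+\theta),$$

and $|\nabla m|+|\nabla_Ay|\le C(\zeta|\nabla_Aw|+|\nabla\zeta|+\sqrt B)$. Since $m$ lies between $|w|$ and 1, these bounds give (3).

The fields $my/\max(|y|,\tau m)$ obey the same gradient bound. Letting $\tau\to0$ shows that $\hat w$ is almost surely locally $H^1$. ∎

Taking $\zeta\equiv0$ gives a trial field with $|v|=1$, and hence total mass 2. When $\kappa\to0$, the choice $\theta=\sqrt\kappa$ yields

$$F_*\le CB\ln(1/\kappa)=o(\xi^{-2}). \tag{4}$$

For arbitrary $\kappa$, take $\theta$ small and fixed. The mean population of component 2 is then $O(\theta^2\ln(1/\theta))$. A constant rotation $\mathcal R_\vartheta$ of a suitable realization therefore has populations $\nu_1,\nu_2$. Consequently, ground states satisfy

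$$F\le C(B+\xi^{-2}). \tag{5}$$

Minimizers exist for both problems because the trap is confining, and they satisfy $|u|\le C$. Indeed, their scaled chemical potentials obey $\mu_j\le C\varepsilon^2\mathcal E\le C$. The Gross-Pitaevskii equations give $\frac{\varepsilon^2}4\Delta|u|^2\ge(|u|^2-\max_j\mu_j)|u|^2$, and the maximum principle applies.

## III. RESULTS AND DISCUSSIONS

### A. Density profile and non-rotating walls

The Thomas-Fermi density is

$$n(x)=\Big[\mu-\frac{(|x|^2-s_0)^2}4\Big]_+,\qquad \int n=2 .$$

The set $D=\{n>0\}$ is connected. We use the standard fact that $\rho\to n$ locally uniformly in $D$ (compare Ref. [13]). It follows from convergence of the chemical potential and comparison with constant-coefficient solutions on disks of radius $\sqrt\varepsilon$.

If $n(0)=0$, normalization reads $\pi(4\mu)^{3/2}/3=2$. The hole therefore opens at $s_c=(6/\pi)^{1/3}$, or

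$$\Omega_c^2=1+\big(6\lambda^2g/\pi\big)^{1/3}. \tag{6}$$

Both components contribute to the pressure, so $g_{11}$ in the estimate of Ref. [7] is replaced by $2g$.

For $p$ in the positive quadrant, put

$$W_\alpha(p)=\frac{(|p|^2-1)^2}{2(\alpha-1)}+p_1^2p_2^2 .$$

The wall tension $\sigma_\alpha$ is the infimum of $\int\frac12|q'|^2+W_\alpha(q)$ over paths from $(1,0)$ to $(0,1)$. Equivalently, it is the distance between these points in the metric $\sqrt{2W_\alpha}\,|dp|$ [14]. It is continuous in $\alpha$. As $\alpha\to1$ it tends to $\sigma_1:=1/\sqrt2$, the value for paths on the unit circle [9]. Write $\sigma=\sigma_{\alpha_0}$, and for $\omega\subset D$ define

$$P(\omega)=\int_Dn^{3/2}|\nabla1_\omega|,\qquad P_{\min}=\inf\Big\{P(\omega):\int_\omega n=\nu_2\Big\}.$$

Without rotation, an interface $\partial\omega$ costs $\sigma P(\omega)/\xi$ [8,9]. The facts about sets of finite perimeter used below can be found in Ref. [15].

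### B. Vortex states

**Theorem.** *Consider ground states in the limit (1).*

*(a) If $\kappa\to0$, then*

$$\min\mathcal E=\mathcal E_*+\frac{\sigma P_{\min}+o(1)}\xi . \tag{7}$$

*Every sequence of ground states has a subsequence for which*

$$|u_1|^2\to n\,1_{D\setminus\omega},\qquad |u_2|^2\to n\,1_\omega\qquad\text{in }L^1(\mathbb R^2), \tag{8}$$

*where $\int_\omega n=\nu_2$ and $P(\omega)=P_{\min}$.*

*(b) If $\liminf\kappa>0$, the components do not segregate: $\liminf\int_X|u_1u_2|^2>0$ for every disk $X\subset D$.*

*(c) If $\nu_1=\nu_2$ and $s_0\ge s_c$, the minimizers of $P$ are exactly the intersections of $D$ with half-planes through the origin. In particular, $P_{\min}=2\int_0^\infty n^{3/2}dr$.*

When $\Omega$ is comparable to $\Omega_c$, we have $B\simeq\sqrt{s_0g}$. The criterion for segregation is then

$$g_{12}-g\gg\sqrt g .$$

#### 1. Removing the walls

**Lemma 2.** *Let $\kappa\to0$. Suppose that $u=\sqrt\rho\,v$ has total mass 2, that $|u|\le C$, and that $\xi(F(v)-F_*)\to\Delta<\infty$. Then (8) holds along a subsequence, for a set $\omega$ with $\sigma P(\omega)\le\Delta$.*

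*Proof.* We erase extended walls, leave the remaining vortices intact, and compare the result with $F_*$.

Fix $\alpha'>\alpha_0$, then a small $\delta>0$, and then a small $\eta>0$. Constants $C$ may depend on $\alpha'$ and $\delta$, but not on $\eta$ or $g$. Constants $C_*$ are also independent of $\delta$. Set

$$K=\eta^{-6},\qquad L=K\xi,\qquad \ell=\eta^3L .$$

Let $U=\{n>\delta'\}$, let $d_0$ be the distance to its complement, and put $T_0=\{0<d_0<2\ell\}$. By (4), $F(v)=o(\xi^{-2})$. Averaging over $\delta'\in[\delta,2\delta]$ gives a choice with

$$F(v;T_0)=o(1/\xi). \tag{9}$$

On $U$, both $\rho^{-1}$ and $|v|$ are bounded. All sets below are intersected with $U$.

*Step 1: locating the walls.* Put $p=(|v_1|,|v_2|)$. Let $\phi$ be the distance from $(1,0)$ to $p$ in the metric $\sqrt{2W_{\alpha'}}|dp|$, divided by $\sigma_{\alpha'}$ and truncated at 1. For large $g$ we have $W_\alpha\ge W_{\alpha'}$. Also, $|\nabla p|\le|\nabla_Av|$, and both zeros of $W_{\alpha'}$ are nondegenerate. Hence

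$$\sigma_{\alpha'}\rho^{3/2}|\nabla\phi|\le\xi\,e(v),\qquad |\nabla\phi|^2+\xi^{-2}\min(\phi,1-\phi)^2\le Ce(v). \tag{10}$$

For $x\in\bar U$, let $Q(x)$ be the part of $U$ within distance $L$ of $x$. For small $L$, these sets are connected, have area comparable to $L^2$, and satisfy a uniform relative isoperimetric inequality. Define

$$Z=\{x\in\bar U:F(v;Q(x))\ge\eta K\},\qquad d=\operatorname{dist}(\cdot,Z),$$

with $d=\infty$ if $Z$ is empty. For $x\notin Z$, (10) gives

$$\int_{Q(x)}|\nabla\phi|\le C\eta L,\qquad \int_{Q(x)}\min(\phi,1-\phi)\le CL^2\sqrt{\eta/K}.$$

By the coarea formula, some level of $\phi$ in $(1/3,2/3)$ has length at most $C\eta L$ in $Q(x)$. One of its two sides has area at most $C\eta^2L^2$. There is therefore a label $\beta(x)\in\{0,1\}$ with

$$\int_{Q(x)}|\phi-\beta(x)|\le C\eta^2L^2 . \tag{11}$$

The mean of $\phi$ on $Q(x)$ is continuous in $x$, so $\beta$ is locally constant outside $Z$.

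Choose a maximal family of disjoint disks of radius $L$ centered in $Z$, and let $N$ be their number. Then

$$H:=F(v;\{d<2L\})\ge N\eta K,\qquad |\{d<4L\}|\le CNL^2 . \tag{12}$$

The shell $S=\{L<d<4L\}$ is covered by $CN$ sets $Q(x)$ with $x\in S$. None meets $Z$, and $\beta$ is constant on each. Thus

$$F(v;S)\le CH,\qquad \int_S|\phi-\beta|\le CN\eta^2L^2\le C\eta L\xi H . \tag{13}$$

For $t\in[5L/2,7L/2]$, put $T=\{t-\ell<d<t+\xi\}$ and $T_1=\{t<d<t+\xi\}$. Averaging (12) and (13) gives one $t$ for which

$$F(v;T)\le C\eta^3H,\qquad \frac{|T|}{\ell^2}\le C\eta^2H,\qquad \frac1{\xi^2}\int_{T_1}|\phi-\beta|\le C\eta H . \tag{14}$$

*Step 2: aligning the domains.* Let $h_0=\phi$ for $d\le t$ and $h_0=\beta$ for $d\ge t+\xi$, with linear interpolation in $d$ between them. Put $h=\min(1,d_0/\xi)\,h_0$ in $U$ and $h=0$ outside. Define

$$w=\mathcal R_{\pi h/2}\,v .$$

Outside $U$, and wherever $h=\beta$, the energy density is unchanged. Three regions remain.

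- Where $d<t$ and $d_0>\xi$, we have $|w_2|\le C(\phi|v_1|+(1-\phi)|v_2|)$. The right side is Lipschitz in $p$ and vanishes at both zeros of $W_{\alpha'}$. With (10), this gives $e_1(w)\le Ce(v)$.

- In $T_1\cap\{d_0>\xi\}$, we have $|\nabla h|\le|\nabla\phi|+|\phi-\beta|/\xi$ and $|w_1w_2|\le|v_1v_2|+C|\phi-\beta|$. By (14), the energy there is at most $C\eta H$.

- In $\{0<d_0\le\xi\}$, we have $\rho\le3\delta$ and $|\nabla h|\le|\nabla\phi|+2/\xi$. Using $|v|^4\le2+2(|v|^2-1)^2$, we get $e(w)\le Ce(v)+C_*\delta\xi^{-2}$. By (9), this layer costs at most $(C_*\delta+o(1))/\xi$.

*Step 3: erasing the walls.* Let $\zeta_1$ rise linearly from 0 at $d=t-\ell$ to 1 at $d=t$. Let $\zeta_2$ fall linearly from 1 at $d_0=\xi$ to 0 at $d_0=\xi+\ell$. Extend both by constants. Apply Lemma 1 on $U$ with $\zeta=\max(\zeta_1,\zeta_2)$ and $\theta=1/K$.

Only the first region of Step 2 is modified. Within it, $\{\zeta>0\}\subset T\cup T_0$. For some realization, the new energy in that region is at most

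$$C\ln K\Big[F(v;T\cup T_0)+\frac{|T|+|T_0|}{\ell^2}+N(K^2\kappa+1)\Big]\le C\eta H+\frac{C\eta+o(1)}\xi .$$

Here we used (9), (12), (14), $|T_0|\le C\ell$, $\kappa\to0$, and $\ln K\le C/\eta$. The original energy in the same region was at least $H-F(v;T_0)$.

The modulus has changed only in $\{d<4L\}$, where it has moved toward 1. By Cauchy-Schwarz, (12), and (13), the mass changes by at most $C\varepsilon(NL^2H)^{1/2}\le C_\eta\varepsilon\xi H$. Since $F=o(\xi^{-2})$, (2) restores the mass at cost $o(H)$. The resulting field is admissible for $F_*$, so

$$(1-C\eta-o(1))\,\xi H\le\Delta+C_*\delta+C\eta+o(1). \tag{15}$$

*Step 4: bounding the interface.* Let $\tilde\phi=\phi$ for $d\le L$ and $\tilde\phi=\beta$ for $d\ge2L$, again with linear interpolation. By (10) and (13),

$$\sigma_{\alpha'}\int_U\rho^{3/2}|\nabla\tilde\phi|\le\xi H+\frac CL\int_S|\phi-\beta|\le(1+C\eta)\,\xi H .$$

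Covering $\{d>L\}$ by $O(L^{-2})$ sets $Q(x)$ and using (11) also gives $\int_U|\tilde\phi-\phi|\le C\eta^2$.

Let $\eta\to0$ sufficiently slowly as $g\to\infty$. By (15) and compactness in $BV$, a subsequence of $\phi$ converges in $L^1(\{n>2\delta\})$. Since $\int_UW_{\alpha'}(p)\to0$, the limit is an indicator $1_\omega$, and $p\to(1-1_\omega,1_\omega)$. Lower semicontinuity yields

$$\sigma_{\alpha'}\int_{\{n>2\delta\}}n^{3/2}|\nabla1_\omega|\le\Delta+C_*\delta .$$

Now let $\delta\to0$ along a diagonal subsequence, and then $\alpha'\to\alpha_0$. The convergence of the densities extends to $L^1(\mathbb R^2)$ because $\int|u|^2=\int n$. ∎

#### 2. Inserting a wall

**Lemma 3.** *Let $\kappa\to0$, $P(\omega)<\infty$, and $\int_\omega n=\nu_2$. There are uniformly bounded fields $u$ with populations exactly $\nu_1,\nu_2$ that satisfy (8) and $\limsup\xi(F-F_*)\le\sigma P(\omega)$.*

*Proof.* Let $v^*$ attain $F_*$. Lemma 2 applies with $\Delta=0$, so each limiting set has zero perimeter in the connected set $D$. After exchanging the components if necessary, $v_2^*\to0$ locally in $L^2(D)$. Hence $\int e_1(v^*)=o(\xi^{-2})$ on compact subsets of $D$.

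Intersecting $\omega$ with $\{n>\delta\}$ raises $P$ by at most $C\delta^{3/2}$. Smooth approximation then gives a smooth set $\omega'$, compactly contained in $D$ and arbitrarily close to $\omega$ in measure, with $P(\omega')$ exceeding $P(\omega)$ by an arbitrarily small amount.

Choose a smooth, almost optimal wall profile $q=f(\cos\vartheta,\sin\vartheta)$ with $0<f\le1$, equal to its end values outside a bounded interval. If $\alpha_0=1$, take $f\equiv1$. Evaluate it at $\sqrt{n(x)}\,d_{\omega'}(x)/\xi$, where $d_{\omega'}$ is the signed distance to $\partial\omega'$, positive inside. Put

$$w=f\,\mathcal R_\vartheta v^* .$$

The energy density changes only in a layer $T$ of width $O(\xi)$. Averaging over translations of $\omega'$, in a range shrinking slowly to zero, gives a position with $J:=\int_Te_1(v^*)=o(1/\xi)$. Expansion and Cauchy-Schwarz give

$$F(w;T)\le\int_T\Big(\frac\rho2|\nabla q|^2+\frac{\rho^2}{\xi^2}W_\alpha(q)\Big)+C\sqrt{J/\xi}+CJ .$$

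In normal coordinates, $\xi$ times the first term tends to $P(\omega')$ times the one-dimensional energy of $q$. The other terms are $o(1/\xi)$.

If $\alpha_0=1$, the total mass is unchanged. Otherwise it changes by $O(\xi)=O(\varepsilon)$, and (2) restores it at cost $o(1/\xi)$.

It remains to correct the small error in the populations. Choose a density point $x_0\in D$ of whichever of $\omega$ and $D\setminus\omega$ carries the component in excess. For $0\le b\le b_0$, let

$$\vartheta_b=\frac\pi2\min\Big\{1,\frac{(b-|x-x_0|)_+}\xi\Big\},\qquad w'=\mathcal R_{\pm\vartheta_b}(w_1,e^{i\gamma}w_2).$$

The population difference of $w'$ is

$$\int\rho\cos2\vartheta_b\,(|w_1|^2-|w_2|^2)\ \pm\ 2\,\mathrm{Re}\Big[e^{i\gamma}\int\rho\sin2\vartheta_b\,\bar w_1w_2\Big].$$

Fix a small $b_0$. If $\omega'$ is close enough to $\omega$ and $g$ is large, the first term passes through $\nu_1-\nu_2$ as $b$ varies. Choose that $b$, and choose $\gamma$ so that the second term vanishes.

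The cross term in the kinetic energy is odd in the sign $\pm$, so one sign makes it nonpositive. The remaining increase in energy density is at most $C\xi^{-2}$, on a rim of area $Cb_0\xi$. The correction thus costs at most $Cb_0/\xi$. A diagonal choice of $b_0$, $\omega'$, and $q$ finishes the proof. ∎

*Proof of (a).* Lemma 3 gives $\limsup\xi(\min\mathcal E-\mathcal E_*)\le\sigma P_{\min}$. Lemma 2 therefore applies to subsequences of ground states. Their limits satisfy the population constraint, so $P(\omega)\ge P_{\min}$. The two bounds together give (7) and $P(\omega)=P_{\min}$. ∎

#### 3. Loss of segregation

Part (b) is the trapped counterpart of a result of Ref. [10] for $B\sim\xi^{-2}$. It shows that the hypothesis of (a) cannot be weakened.

*Proof of (b).* We may take $X$ compactly contained in $D$. By (5), $F\le CB$, so $\int_X(|v|^2-1)^2\le C\varepsilon^2B\to0$. Suppose that $\int_X|v_1v_2|^2\to0$ along a subsequence.

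Fix $\Lambda$, and pack $X$ with at least $cB/\Lambda^2$ disjoint disks of radius $\Lambda/\sqrt B$. After rescaling and a gauge change, one of them satisfies

$$\int_{|y|<\Lambda}|(\nabla-iy^\perp)v|^2\le C\Lambda^2,\qquad \int_{|y|<\Lambda}(|v|^2-1)^2+|v_1v_2|^2\to0,$$

with $C$ independent of $\Lambda$.

In a weak $H^1$ limit, $|v_1|$ takes only the values 0 and 1, and is therefore constant. One component thus has modulus 1 on the disk, and can be written $e^{i\Theta}$ with $\Theta\in H^1$ [16]. The field $y^\perp$ is divergence-free and tangent to the boundary. Hence

$$C\Lambda^2\ge\int|\nabla\Theta-y^\perp|^2\ge\int|y|^2=\frac\pi2\Lambda^4,$$

which is false for large $\Lambda$. ∎

#### 4. VLH state with $\Omega\ge\Omega_c$

*Proof of (c).* Put $r^2=s_0+s_ct$ with $-1<t<1$, and $k=s_0/s_c\ge1$. The mass fraction inside radius $r$ is $M(t)=(1+t)^2(2-t)/4$. Let $\frac12+h(t)$ be the fraction of that circle occupied by $\omega$. Equal populations mean $\int h\,dM=0$.

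Measure $P$ in units of $s_c^{7/2}/8$, and set

$$G_1=\frac{(1-t^2)^{3/2}}{\sqrt{k+t}},\qquad G_2=(1-t^2)^{3/2}\sqrt{k+t}.$$

A half-annulus has perimeter $P_0=\int G_1dt$. A circle with $|h|<1/2$ meets the interface at least twice. Integrating the angular and radial derivatives of $1_\omega$ over the angle gives

$$P(\omega)\ge\int\sqrt{G_1^2\,1_{\{|h|<1/2\}}+(2\pi G_2h')^2}\;dt, \tag{16}$$

where the singular part of $dh$ has weight $2\pi G_2$.

We need the inequalities

$$G_2(t)>\int_t^1G_1\quad(-\tfrac14\le t<1),\qquad G_2(t)>\int_{-1}^tG_1\quad(-1<t\le\tfrac14). \tag{17}$$

Since $G_1$ decreases and $G_2$ increases with $k$, it suffices to take $k=1$, for which $P_0=32\sqrt2/35$.

With $z=1-t$, the first difference in (17) is $z^{3/2}(4-\frac{24}5z+\frac97z^2)$. The bracket decreases on $[0,5/4]$ and ends at $1/112$.

The second difference vanishes at $t=-1$ and has derivative $-\frac12(1+t)(1-t)^{1/2}(1+5t)$. It therefore rises and then falls. Its value at $t=1/4$ is

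$$\frac{3\sqrt3}8\cdot\frac{1121}{560}-\frac{32\sqrt2}{35}>0 .$$

This proves (17).

Now put $\gamma=2\pi(|h|-\frac14)_+\in[0,\pi/2]$ and $Y=\operatorname{sgn}(h)(1-\cos\gamma)$. Apply $\sqrt{a^2+b^2}\ge a\cos\gamma+|b|\sin\gamma$ in (16). Since $Y$ is a $2\pi$-Lipschitz function of $h$, the singular part is also controlled, and

$$P(\omega)\ge P_0-\int G_1|Y|\,dt+\int G_2\,|dY| .$$

Suppose first that $Y$ vanishes or changes sign at some $t_0\in[-\frac14,\frac14]$. Bound $|Y(t)|$ by its variation from $t_0$, splitting a jump at $t_0$ between the two sides. Fubini's theorem and (17) give $P(\omega)>P_0$ unless $Y\equiv0$.

Otherwise $h$ has a fixed sign and $|h|>1/4$ on that interval, whose mass fraction is $47/128$. Since $h$ has mean zero,

$$\frac{47}{256}\le\int|h|\,dM\le\iint|h(t)-h(t')|\,dM\,dM'\le2\int M(1-M)\,|dh| .$$

Also, $G_2\ge(1-t^2)^2/\sqrt2\ge2\sqrt2\,M(1-M)$. Equation (16) then gives

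$$P(\omega)\ge2\pi\sqrt2\cdot\frac{47}{256}>\frac{32\sqrt2}{35}\ge P_0 .$$

Thus $P(\omega)\le P_0$ forces $Y\equiv0$, that is, $|h|\le1/4$. The angular derivative of $1_\omega$ alone then contributes at least $P_0$. Equality requires a vanishing radial derivative and exactly two crossings per circle. Hence $\omega$ is a sector, and its mass fixes the opening angle at $\pi$. ∎

### C. Concluding remarks

*Flat container.* After rescaling $\varepsilon$ by $\sqrt2$, the energy of Ref. [10] is $F$ with $\rho=n=1$ on a smooth bounded domain $D$, with total mass $|D|$. Suppose $\xi\to0$ and $B\xi^2\to0$. The proof of Lemma 2 applies with $U=D$, $h=h_0$, and $\zeta=\zeta_1$, since no edge layer is needed. In Lemma 3, one uses smooth approximating sets transverse to $\partial D$ [14]. The bound on $|u|$ follows as before, using the Neumann boundary condition. Part (a) therefore holds with the ordinary relative perimeter. In particular, the limiting interface remains minimal throughout case C of Theorem 1.1 of Ref. [10].

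*Vortex sheets.* In our units, the sheet spacing of Ref. [5] is of order $(\xi B^2)^{-1/3}=\xi\kappa^{-2/3}$. For fixed $\alpha>1$ and $\Omega\sim\Omega_c$, this is of order $g^{-1/6}$, which would give a growing number of layers. Aftalion and Sandier observed that their periodic stripe construction is not optimal at small $\kappa$. Part (a) excludes alternating layers of any vanishing spacing, in any region where both components keep a finite share of the density. This includes spacings too large to affect the leading energy. Such layers can survive only when the wall width is at least comparable to the vortex spacing, and then the components overlap.

*Scope.* The results are asymptotic and do not decide the particular examples $g=55$ and $g=1300$ of Ref. [7]. Below $\Omega_c$, we characterize the domains as minimizers of $P$ without computing their shape. We do not determine the microscopic pattern when $\kappa$ stays away from zero.

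## IV. CONCLUSION

For an immiscible binary condensate with equal, large intraspecies couplings, segregation under ultrafast rotation is governed by

$$\kappa=\frac{\Omega\,(g/\lambda)^{1/3}}{g_{12}-g}.$$

The components segregate exactly when $\kappa\to0$. In that whole regime, the vortices leave the leading wall tension unchanged and the interface minimizes a weighted perimeter. This extends the known range of interface minimality from $B\ln(1/\kappa)\ll\xi^{-1}$ to the optimal range $B\ll\xi^{-2}$. The central hole opens at the frequency (6), and above it a segregated ground state with equal populations consists of two half-annuli.
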